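# A short proof of the Mofidi–Liu theorem on reversal potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mofidi and Liu proved that, in the singular limit, the Poisson–Nernst–Planck model of an ion channel has exactly one reversal potential, and they gave equations that determine it. Their setting has two ion species with opposite valences and arbitrary diffusion coefficients, and one charged region. Their proof derives and then reduces a system of eleven nonlinear equations. We give a self-contained proof based on one separable differential equation. The same method shows that the derivative of the reversal potential with respect to the permanent charge never vanishes, and that the zero-current flux has exactly one critical point. It also extends existence and uniqueness to any cation–anion pair and any piecewise constant charge.

## 1. The problem and the results

### 1.1 The model

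The steady Poisson–Nernst–Planck system on $[0,1]$, for two species with valences $z_1>0>z_2$, is

$$
\frac{\varepsilon^2}{h}(h\phi_x)_x=-z_1c_1-z_2c_2-Q(x),\qquad
-J_k=hD_kc_k\,(\mu_k)_x,\qquad \mu_k=z_k\phi+\ln c_k .
\tag{1}
$$

The boundary conditions are

$$
\phi(0)=V,\qquad \phi(1)=0,\qquad c_k(0)=l_k>0,\qquad c_k(1)=r_k>0.
\tag{2}
$$

The cross-section $h$ is positive and continuous, the $D_k$ are positive constants, and the fluxes $J_k$ are unknown constants. The permanent charge $Q$ is constant on each interval of a finite partition of $[0,1]$.

As in [ML], all statements concern the zeroth order in $\varepsilon$, that is, singular orbits. A **singular orbit** consists of the following pieces.

* **Slow pieces.** On each closed partition interval there is a solution, with $c_k>0$, of (1) with $\varepsilon=0$. It is thus *neutral*: $z_1c_1+z_2c_2+Q=0$. The constants $J_1,J_2$ are the same on all intervals.

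* **Fast pieces.** At each end of each interval there is a solution, possibly constant, of
$$
\phi_\xi=u,\qquad u_\xi=-z_1c_1-z_2c_2-Q,\qquad (c_k)_\xi=-z_kc_ku,
\tag{3}
$$
where $Q$ has its value on that interval. The solution is defined for $\xi\ge0$ at a left end and for $\xi\le0$ at a right end. As $|\xi|\to\infty$ it tends to the end value of the slow piece, with $u\to0$.

At $\xi=0$, the two fast pieces at an interior partition point must agree in $(\phi,u,c_1,c_2)$, and those at $x=0,1$ must take the values (2).

A number $V$ is a **reversal potential** if there is a singular orbit with zero current, $z_1J_1+z_2J_2=0$.

### 1.2 The theorem

The setting of [ML] is

$$
z_1=-z_2=z,\qquad l_k=l,\qquad r_k=r,\qquad
Q=2Q_0\ \text{on }(x_1,x_2),\quad Q=0\ \text{elsewhere},
\tag{4}
$$

with $0<x_1<x_2<1$. Put

$$
H(x)=\int_0^x\frac{dy}{h(y)},\qquad
\alpha=\frac{H(x_1)}{H(1)},\qquad
\beta=\frac{H(x_2)}{H(1)},\qquad
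\theta=\frac{D_2-D_1}{D_2+D_1}.
$$

For an unknown $A$, let $B=r+\frac{1-\beta}{\alpha}(l-A)$, $S_a=\sqrt{Q_0^2+z^2A^2}$ and $S_b=\sqrt{Q_0^2+z^2B^2}$. Define

$$
\begin{aligned}
G_1(A)&=\theta\Big(\ln\frac{S_a+\theta Q_0}{S_b+\theta Q_0}+\ln\frac lr\Big)-(1+\theta)\ln\frac AB+\ln\frac{S_a-Q_0}{S_b-Q_0},\\
G_2(A)&=\theta Q_0\ln\frac{S_a+\theta Q_0}{S_b+\theta Q_0}-\frac{\beta-\alpha}{\alpha}\,z(A-l)-S_a+S_b .
\end{aligned}
$$

**Theorem 1** (Mofidi–Liu). *Assume (4). For every $Q_0\in\mathbb R$ and all $D_1,D_2>0$ there is exactly one reversal potential $V_{\rm rev}$, and exactly one zero-current singular orbit. The equation $G_2(A)=0$ has exactly one root with $A,B>0$, and at this root*

$$
zV_{\rm rev}=G_1(A),\qquad J_1=J_2=J=\frac{2D_1D_2\,(l-A)}{(D_1+D_2)\,\alpha H(1)}.
$$

*If $l\ne r$, the sequence $l,A,B,r$ is strictly monotone and $|zV_{\rm rev}|<|\ln(l/r)|$. If $l=r$, then $V_{\rm rev}=0$.*

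This combines the main result of [ML] (Theorem 4.1), the reduction on which it rests (Proposition 3.1 and Theorem 3.3), and the bounds in their Theorem 4.3.

### 1.3 Previous work

The singular-orbit framework is due to Eisenberg and Liu [EL] and Liu [L]. Eisenberg, Liu and Xu [ELX] treated reversal potentials for equal diffusion coefficients.

The only proof of Theorem 1 that I know is the one in [ML]. The later papers [MEL, M] rely on the same reduction. That proof imports two layer lemmas from [ELX] and integrates the slow system in the variables $(\phi,c_1)$, using a state-dependent change of time. It then assembles eleven matching equations, reduces them to two in an appendix, and analyses $G_2$. The authors remark that they can handle only $z_1=-z_2$ [ML, Remark 2.1].

Mofidi and Liu also obtain the limits of $V_{\rm rev}$ as $Q_0\to\pm\infty$, its monotonicity in $\theta$, and its monotonicity in $Q_0$ on the half-line $\theta Q_0\ge0$. They determine when a given $V$ admits a *reversal permanent charge*, meaning a $Q_0$ with $V_{\rm rev}(Q_0)=V$. They leave two conjectures:

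* $V_{\rm rev}$ is monotone in $Q_0$ on all of $\mathbb R$ (stated after their Theorem 4.5);
* $A$, or equivalently $J$, has a unique critical point in $Q_0$ (their Remark 3.2).

For $z=1$, Theorem 3.10 of [M] later stated that the reversal permanent charge is unique. By continuity this amounts to strict monotonicity of $V_{\rm rev}$, so I claim no priority for that statement.

### 1.4 What is new

The main contribution is the proof of Theorem 1 in Section 2. We use variables that are continuous across the layers. At zero current one of them solves a separable equation, and the theorem reduces to finding the zero of a decreasing function. There is no matching system, auxiliary time or elimination. The cases $Q_0=0$ and $D_1=D_2$ need no separate treatment, and no result is imported.

The ingredients have precedents. The first integrals of (3) appear in [EL, L], and continuity of the $\mu_k$ is the classical Donnan condition. The values of $\sqrt{c_1c_2}$ at $x_1,x_2$ are used as unknowns in [EL, ML]. As a function of position, $\sqrt{c_1c_2}$ is the "virtual concentration" of membrane science; compare [SK]. Writing a membrane potential as an integral of transport numbers is also classical [S]. With $A=l$ and $B=r$, the expression $G_1$ is the Teorell–Meyer–Sievers formula [T, MS].

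The method gives two further theorems. Neither is needed for Theorem 1.

**Theorem 2.** *Assume (4) and $l\neq r$.*

(a) *For all $(Q_0,\theta)$, the derivative $\partial V_{\rm rev}/\partial Q_0$ is nonzero and has the sign of $l-r$. Also $zV_{\rm rev}\to\pm\ln(l/r)$ as $Q_0\to\pm\infty$. Hence a reversal permanent charge exists if and only if $|zV|<|\ln(l/r)|$. It is unique, and is a smooth, strictly monotone function of $V$.*

(b) *The derivative $\partial V_{\rm rev}/\partial\theta$ has the sign of $l-r$.*

(c) *As a function of $Q_0$, the flux $J$ has exactly one critical point $Q_*$, where $|J|$ is maximal. If $\theta=0$ then $Q_*=0$, and otherwise $\theta Q_*<0$.*

**Theorem 3.** *For any $z_1>0>z_2$, any piecewise constant $Q$ and any positive $l_k,r_k,D_k$, there is exactly one reversal potential. It is an average, with positive weights, of the Nernst potentials $E_k=z_k^{-1}\ln(r_k/l_k)$.*

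Theorem 2 proves both conjectures. To my knowledge, the nonvanishing of the derivative in (a) for all $\theta Q_0<0$, part (c) for $\theta\ne0$, and Theorem 3 in this generality are new.

## 2. Proof of Theorem 1

### Step 1. The layers impose only the continuity of $\mu_1,\mu_2$

This step does not use (4).

**Lemma.** *A family of slow pieces extends to a singular orbit if and only if $\mu_1,\mu_2$ are continuous on $[0,1]$ and*

$$
\mu_k(0)=z_kV+\ln l_k,\qquad \mu_k(1)=\ln r_k .
\tag{5}
$$

*The extension is unique.*

*Proof.* Each $\mu_k$ is constant along (3), so the conditions are necessary.

For fixed $\mu_1,\mu_2$, system (3) reads $\phi_{\xi\xi}=U_Q'(\phi)$, where

$$
U_Q(\phi)=e^{\mu_1-z_1\phi}+e^{\mu_2-z_2\phi}-Q\phi .
$$

This function is strictly convex and tends to $+\infty$ at both ends. Its minimum point $\phi_Q$ is the only neutral state with these $\mu_k$, and

$$
g_Q(\phi)=\operatorname{sgn}(\phi-\phi_Q)\sqrt{2U_Q(\phi)-2U_Q(\phi_Q)}
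$$

is an increasing homeomorphism of $\mathbb R$. The energy $u^2/2-U_Q$ is conserved. So a solution tends to $(\phi_Q,0)$ as $\xi\to-\infty$ exactly when $u=g_Q(\phi)$, and as $\xi\to+\infty$ exactly when $u=-g_Q(\phi)$.

At an interior point where $Q$ passes from $Q_-$ to $Q_+$, the two fast pieces therefore agree exactly when their common value of $\phi$ solves $g_{Q_-}(\phi)+g_{Q_+}(\phi)=0$. This equation has exactly one root. At $x=0$ and $x=1$ the value of $\phi$ is prescribed, and it determines $u$. ∎

### Step 2. At zero current the slow equations decouple

Assume (4), so that zero current means $J_1=J_2=J$. Use the variables

$$
t=\frac{H(x)}{H(1)},\qquad
a=e^{(\mu_1+\mu_2)/2}=\sqrt{c_1c_2},\qquad
\psi=\frac{\mu_1-\mu_2}{2},\qquad
j=\frac{D_1+D_2}{2D_1D_2}\,H(1)J .
$$

With $q=Q/(2z)$ and $S=\sqrt{a^2+q^2}$, neutrality says that $c_1=S-q$ and $c_2=S+q$. Thus $a>0$ and $\psi\in\mathbb R$ are coordinates on the neutral states. The flux equations in (1) become

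$$
\frac{d\mu_1}{dt}=-j\,\frac{(1+\theta)(S+q)}{a^2},\qquad
\frac{d\mu_2}{dt}=-j\,\frac{(1-\theta)(S-q)}{a^2}.
$$

Adding and subtracting gives the equivalent system

$$
af\,\frac{da}{dt}=-j,\qquad \frac{d\psi}{dt}=\frac{\tau}{a}\,\frac{da}{dt},
\tag{6}
$$

where

$$
f=\frac1{S+\theta q}>0,\qquad \tau=(\theta S+q)f=\theta+(1-\theta^2)\,qf .
$$

We have $|\tau|<1$, because $1\pm\tau=(1\pm\theta)(S\pm q)f>0$.

By the Lemma, zero-current singular orbits correspond one-to-one to continuous solutions of (6) with

$$
a(0)=l,\qquad a(1)=r,\qquad \psi(1)=0,\qquad \psi(0)=zV.
$$

The problem for $(a,j)$ involves neither $\psi$ nor $V$.

### Step 3. One monotone equation

On the two outer intervals $q=0$, so $af=1$ and $\tau=\theta$. There $a$ is linear in $t$, and its values at $t=\alpha$ and $t=\beta$ are

$$
A=l-\alpha j,\qquad B=r+(1-\beta)j .
\tag{7}
$$

From now on $q=Q_0/z$, and $S$ and $f$ refer to this value. On the middle interval we separate variables in (6). A solution from $A>0$ to $B>0$ exists, and is then unique, exactly when

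$$
F(j):=\int_B^A af\,da-(\beta-\alpha)j=0 .
\tag{8}
$$

As $j$ increases, $A$ decreases and $B$ increases. So $F$ is strictly decreasing on the interval of $j$ where $A,B>0$. This interval contains $0$. It also contains $j_*=(l-r)/(\alpha+1-\beta)$, for which $A=B$ lies between $l$ and $r$.

Now $F(0)=\int_r^l af\,da$ has the sign of $l-r$, and $F(j_*)=-(\beta-\alpha)j_*$ has the opposite sign. Hence $F$ has exactly one zero. If $l=r$, it is $j=0$. Otherwise it lies strictly between $0$ and $j_*$, so $l,A,B,r$ is strictly monotone.

Thus $(a,j)$ exists and is unique. The second equation in (6), with $\psi(1)=0$, then determines $\psi$ and hence $V$:

$$
zV_{\rm rev}=\int_r^l\tau\,\frac{da}{a}=\theta\ln\frac lr+(1-\theta^2)K,
\qquad K=\int_B^A\frac{qf}{a}\,da .
\tag{9}
$$

In the first integral, $\tau=\theta$ when $a$ is not between $B$ and $A$. This proves existence and uniqueness. The bound on $V_{\rm rev}$ follows from $|\tau|<1$.

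It remains to evaluate the two integrals. Since $dS/da=a/S$ and $a^2=(S-q)(S+q)$,

$$
af=\frac{d}{da}\big[S-\theta q\ln(S+\theta q)\big],
$$

$$
(1-\theta^2)\frac{qf}{a}=\frac{d}{da}\big[\theta\ln(S+\theta q)+\ln(S-q)-(1+\theta)\ln a\big].
$$

Substitute $zS(A)=S_a$, $zS(B)=S_b$ and $j=(l-A)/\alpha$. The first identity gives $G_2(A)=-zF(j)$, and the second turns (9) into $zV_{\rm rev}=G_1(A)$. The formula for $J$ is the definition of $j$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Reflecting the channel and subtracting $V$ from $\phi$ exchanges $l$ and $r$ and changes the signs of $V$ and $J$. So we may assume $l>r$. Then $j>0$ and $l>A>B>r$.

Write $f_A,f_B$ for the values of $f$ at $a=A,B$. We have

$$
\Delta:=-\frac{\partial F}{\partial j}=\alpha Af_A+(1-\beta)Bf_B+\beta-\alpha>0 .
$$

By the implicit function theorem, $j$ is smooth in $(q,\theta)$, and hence so is $V_{\rm rev}$. In this section a prime denotes the total derivative with respect to $q$.

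**(a) The limits.** As $q\to\pm\infty$, we have $qf\to1/(\theta\pm1)$ uniformly for $a\in[r,l]$. In particular $f\to0$, so (8) gives $j\to0$ and $(A,B)\to(l,r)$. Since $\theta+(1-\theta^2)/(\theta\pm1)=\pm1$, formula (9) gives $zV_{\rm rev}\to\pm\ln(l/r)$.

**(a) The derivative.** By (9) we must show that $K'>0$. Put

$$
X=1-\frac{qA'}{A},\qquad Y=1-\frac{qB'}{B},\qquad Z=1-\frac{qj'}{j}.
$$

Applying $1-q\frac{d}{dq}$ to (7) gives

$$
AX+\alpha jZ=l,\qquad BY-(1-\beta)jZ=r .
\tag{10}
$$

The function $f$ is positively homogeneous of degree $-1$ in $(a,q)$, so $f+a\,\partial_af+q\,\partial_qf=0$. We use this identity in the two forms

$$
\partial_q(qf/a)=-\partial_af,\qquad af-q\,\partial_q(af)=\partial_a(a^2f).
$$

Differentiate $K$ using the first form. Apply $1-q\frac d{dq}$ to $W:=(\beta-\alpha)j=\int_B^Aaf\,da$ using the second. The results are

$$
K'=f_BY-f_AX,\qquad WZ=A^2f_AX-B^2f_BY .
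\tag{11}
$$

Suppose that $K'=0$ for some $q$. Then

$$
f_AX=f_BY,\qquad WZ=(A^2-B^2)f_BY .
$$

So $X,Y,Z$ have the same sign, and it is positive by the first equation in (10). Since $f$ is strictly decreasing in $a$, we have $f_A<f_B$ and $W<\tfrac12(A^2-B^2)f_B$. Therefore $X>Y$ and $Z>Y$. Now (10) and (7) give

$$
l>(A+\alpha j)Y=lY,\qquad r<\big(B-(1-\beta)j\big)Y=rY .
$$

This says $Y<1<Y$, a contradiction.

Hence $K'$ never vanishes. At $q=0$, (11) gives $K'=1/B-1/A>0$. So $K'>0$ everywhere. The claims about the reversal permanent charge follow by inverting the map $Q_0\mapsto V_{\rm rev}$.

**(b)** Direct differentiation gives $\partial_\theta f=-qf^2$. It also gives $\partial_\theta\tau=a^2f^2$ on the middle interval, while $\partial_\theta\tau=1$ on the outer ones. From (8),

$$
\Delta\,\partial_\theta j=-q\int_B^Aaf^2\,da,
$$

so $q\,\partial_\theta j\le0$. Then (9) yields

$$
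z\,\partial_\theta V_{\rm rev}
=\int_r^l\partial_\theta\tau\,\frac{da}{a}
-(1-\theta^2)\Big(\frac{\alpha f_A}{A}+\frac{(1-\beta)f_B}{B}\Big)\,q\,\partial_\theta j>0 .
$$

**(c)** The function $j(q)$ is positive and tends to $0$ at both ends, so it attains a maximum. From (8),

$$
\Delta\,j'=\int_B^Aa\,\partial_qf\,da,\qquad \partial_qf=-\Big(\theta+\frac qS\Big)f^2 .
\tag{12}
$$

At a critical point, $\theta+q/S$ must therefore vanish at some $a\in(B,A)$. If $\theta=0$, this forces $q=0$, and we are done.

If $\theta\ne0$, it forces $\theta q<0$. At a critical point $A'=B'=j'=0$. Also $qa\,\partial_q^2f=-\partial_a(a^2\partial_qf)$, because $\partial_qf$ is homogeneous of degree $-2$. Differentiating (12) thus gives

$$
q^2\Delta\,j''=\Big[a^2f^2\Big(\theta q+\frac{q^2}{S}\Big)\Big]_{a=B}^{a=A}.
$$

The factor $\theta q+q^2/S$ is strictly decreasing in $a$ and vanishes inside $(B,A)$. It is therefore negative at $A$ and positive at $B$, so $j''<0$. Every critical point is a strict local maximum, and hence there is only one. ∎

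*Remark.* At $q=0$, equation (8) gives $j=l-r$. So (9) and (11) also recover the expansion in [ML, Theorem 4.6]:

$$
V_{\rm rev}=\frac{\theta}{z}\ln\frac lr+\frac{(1-\theta^2)(\beta-\alpha)(l-r)}{z^2\big((1-\alpha)l+\alpha r\big)\big((1-\beta)l+\beta r\big)}\,Q_0+O(Q_0^2).
$$

## 4. Proof of Theorem 3

Keep the variable $t=H(x)/H(1)$, and let $0=t_0<\dots<t_n=1$ be the partition points. Put

$$
v_k=\frac{\mu_k}{z_k},\qquad s=v_1-v_2=\frac{\ln c_1}{z_1}+\frac{\ln c_2}{|z_2|}.
$$

The neutral concentrations form the open half-line $\{z_1c_1+z_2c_2+Q=0,\ c_1,c_2>0\}$. Along it $c_1$ and $c_2$ increase together, and $s$ maps it diffeomorphically onto $\mathbb R$. So on each partition interval

$$
\rho_k=\frac{H(1)}{z_k^2D_kc_k}
$$

is a smooth positive function of $s$. At zero current put $i=z_1J_1=-z_2J_2$. The slow equations are

$$
\frac{dv_1}{dt}=-i\rho_1,\qquad \frac{dv_2}{dt}=i\rho_2,
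\qquad\text{whence}\qquad
\frac{ds}{dt}=-i\rho,\quad \rho=\rho_1+\rho_2 .
\tag{13}
$$

By the Lemma, $s$ is continuous, and (5) prescribes end values $s(0)=s_0$ and $s(1)=s_1$ that do not depend on $V$.

We claim that this problem for $(s,i)$ has exactly one solution. Every solution is monotone, so it stays between $s_0$ and $s_1$. We may therefore replace $\rho$ outside that range by its value at the nearer endpoint, without changing the set of solutions. On the $m$-th interval, $T_m(s)=\int_0^s d\sigma/\rho(\sigma)$ is then an increasing homeomorphism of $\mathbb R$, and the equation for $s$ says

$$
s(t)=T_m^{-1}\Big(T_m\big(s(t_{m-1})\big)-i\,(t-t_{m-1})\Big),\qquad t_{m-1}\le t\le t_m .
$$

Start from $s(0)=s_0$. By induction on $m\ge1$, the map $i\mapsto s(t_m)$ is a decreasing homeomorphism of $\mathbb R$. So exactly one $i$ gives $s(1)=s_1$, which proves the claim.

Integrating (13) from $t=1$ now determines $v_1$ and $v_2$. The two conditions (5) at $t=0$ define the same $V$, because $s(0)=s_0$. This proves existence and uniqueness.

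Finally, put $R_k=\int_0^1\rho_k\,dt>0$. Equations (5) and (13) give $V-E_1=iR_1$ and $V-E_2=-iR_2$. Hence

$$
V_{\rm rev}=\frac{R_2E_1+R_1E_2}{R_1+R_2}.\qquad ∎
$$

## References

Statement numbers for [ML] and [M] refer to the arXiv versions.

[EL] B. Eisenberg and W. Liu, Poisson–Nernst–Planck systems for ion channels with permanent charges, *SIAM J. Math. Anal.* 38 (2007), 1932–1966.

[ELX] B. Eisenberg, W. Liu and H. Xu, Reversal permanent charge and reversal potential: case studies via classical Poisson–Nernst–Planck models, *Nonlinearity* 28 (2015), 103–127.

[L] W. Liu, One-dimensional steady-state Poisson–Nernst–Planck systems for ion channels with multiple ion species, *J. Differential Equations* 246 (2009), 428–451.

[M] H. Mofidi, Reversal permanent charge and concentrations in ionic flows via Poisson–Nernst–Planck models, *Quart. Appl. Math.* 79 (2021), 581–600. Preprint version: arXiv:2009.09564.

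[MEL] H. Mofidi, B. Eisenberg and W. Liu, Effects of diffusion coefficients and permanent charge on reversal potentials in ionic channels, *Entropy* 22 (2020), 325.

[ML] H. Mofidi and W. Liu, Reversal potential and reversal permanent charge with unequal diffusion coefficients via classical Poisson–Nernst–Planck models, *SIAM J. Appl. Math.* 80 (2020), 1908–1935; arXiv:1909.01192.

[MS] K. H. Meyer and J.-F. Sievers, La perméabilité des membranes I. Théorie de la perméabilité ionique, *Helv. Chim. Acta* 19 (1936), 649–664.

[S] A. J. Staverman, Non-equilibrium thermodynamics of membrane processes, *Trans. Faraday Soc.* 48 (1952), 176–185.

[SK] K. S. Spiegler and O. Kedem, Thermodynamics of hyperfiltration (reverse osmosis): criteria for efficient membranes, *Desalination* 1 (1966), 311–326.

[T] T. Teorell, An attempt to formulate a quantitative theory of membrane permeability, *Proc. Soc. Exp. Biol. Med.* 33 (1935), 282–285.
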